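\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\slice}{\mathcal{L}(\mathcal{A}_n)}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\rnd}{\mathsf{round}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Branch}{\textup{\texttt{Branch}}}
\newcommand{\Estimate}{\textup{\texttt{Estimate}}}
\newcommand{\Forward}{\textup{\texttt{Forward}}}
\newcommand{\Backward}{\textup{\texttt{Backward}}}

\title{An FPRAS for \#NFA in Time Almost Linear in the Automaton}
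\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input of \#NFA is a non-deterministic finite automaton $\aut$ with $m$ states and a length $n$ in unary, and the task is to count the accepted words of that length. The problem is \#P-hard but has a fully polynomial randomized approximation scheme (FPRAS). Successive schemes have lowered the dependence of the running time on $m$ from $m^{17}$ to $m^3$, whereas the automaton has size $|\aut|=O(m^2)$.

We close this gap. We give an FPRAS that runs in time $\Ot(m^2\cdot\mathrm{poly}(n)\cdot\eps^{-2}\log(1/\delta))$, where $\eps$ is the tolerance and $\delta$ the failure probability. The exponent of $m$ is optimal. If $n$ and $1/\eps$ are at most a small power of $m$, the time is $\Ot(n^2m^2\log(1/\delta))$, essentially that of $n$ textbook membership tests. The scheme also exploits sparsity. For every constant $\gamma>0$ it can be run, without fast matrix multiplication, in time $\Ot(|\aut|^{1+\gamma}n^{O(1/\gamma)}\eps^{-2}\log(1/\delta))$. In particular, time $|\aut|^{1+o(1)}$ suffices when $n$ and $1/\eps$ are $m^{o(1)}$.

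Earlier schemes keep samples for every state and find all the states that each sample reaches. We use a hierarchy of truncated simulations, in which many samples follow a few states and a few samples follow many. Coarse counts of suffixes guide the sampling of prefixes and vice versa, and a monotone scaling procedure starts this loop from a trivial instance.
\end{abstract}

\section{Introduction}

The subject of this paper is the following counting problem.

\begin{description}
\item[\quad\#NFA:] The input is an NFA $\aut=(Q,I,\Delta,F)$ over $\{0,1\}$ with $m$ states, and a length $n$ written in unary. The output is the cardinality of $\slice$, the set of accepted words of length $n$.
\end{description}

We write $|\aut|=m+|\Delta|$ for the size of the automaton. In several applications the automaton is much larger than the words being counted.

\paragraph{Regular path queries.}
Consider the paths of length $n$ between two nodes of a graph database whose labels match a regular expression. They are the words accepted by the product of the database with an automaton for the expression~\cite{ACJR21}. Here $|\aut|$ grows with the data, while $n$ is only the length of a path.

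\paragraph{Knowledge compilation and probabilistic databases.}
A non-deterministic ordered binary decision diagram on $n$ variables is essentially an NFA for a set of words of length $n$, and it may be exponentially larger than $n$. Approximate model counting for such diagrams is used to evaluate path queries on probabilistic graphs~\cite{ABGM}.

\paragraph{Beyond databases.}
\#NFA is complete for the class SpanL~\cite{AJ93}, so it captures counting the distinct outputs of any non-deterministic logspace transducer. It is also used in testing and in measuring information leakage; see~\cite{MCM24,MMC26}.

\medskip
Exact counting is \#P-hard~\cite{AJ93}, and for two decades the best approximation schemes took quasi-polynomial time~\cite{KSM95,GJKSM97}. Arenas, Croquevielle, Jayaram and Riveros~\cite{ACJR21} found the first FPRAS, with running time $\Ot(m^{17}n^{17}\eps^{-14}\log(1/\delta))$. Meel, Chakraborty and Mathur~\cite{MCM24} lowered this to $\Ot((m^2n^{10}+m^3n^6)\eps^{-4}\log^2(1/\delta))$. They pointed out that the reductions to \#NFA are cheap, so that counting dominates the cost of the applications, and they called for further improvements. Meel and de Colnet~\cite{MC25} then obtained $O(n^2m^3\log(nm)\eps^{-2}\log(1/\delta))$, which is still reported as the best known bound in~\cite{MMC26}.

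The last two bounds are both cubic in $m$, although membership and emptiness can be tested in time $O(n|\aut|)$. Is approximate counting inherently more expensive than these tests, as a function of the automaton? We show that it is not. Say that an algorithm \emph{$(\eps,\delta)$-approximates} \#NFA if, with probability at least $1-\delta$, its output lies between $|\slice|/(1+\eps)$ and $(1+\eps)|\slice|$. Throughout, $\Ot$ hides powers of $\log(mn/\eps)$.

\begin{theorem}\label{thm:dense}
\#NFA can be $(\eps,\delta)$-approximated in time
\[
\Ot\Big(\big(n^2m^2+n^{14}m^{1.98}+n^5m^{1.83}\eps^{-2}\big)\log(1/\delta)\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:sparse}
For every integer $d$ with $1\le d\le\max(4,\log_2m)$, \#NFA can be $(\eps,\delta)$-approximated, without fast matrix multiplication, in time
\[
\Ot\Big(|\aut|\cdot\big(m^{1/d}n^{3d+2}+n^{d+1}\eps^{-2}\big)\log(1/\delta)\Big).
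\]
In particular, $d=\big\lceil\sqrt{\log_2 m/(3\log_2 n)}\,\big\rceil$ gives time
$\Ot\big(|\aut|\cdot n^5\,2^{4\sqrt{\log_2m\,\log_2n}}\,\eps^{-2}\log(1/\delta)\big)$.
\end{theorem}

The exponent $2$ of $m$ in Theorem~\ref{thm:dense} and the limiting exponent $1$ of $|\aut|$ in Theorem~\ref{thm:sparse} are optimal. Indeed, let the initial state lead to one half of the other states, and let the second half lead to the accepting state. A word of length three is accepted exactly when some transition goes from the first half to the second. Deciding this requires reading a constant fraction of the input in the worst case.

The price is a larger power of $n$. Theorem~\ref{thm:dense} improves on~\cite{MC25} by a polynomial factor whenever $n\le m^{1/12}$, but for much longer words the bound of~\cite{MC25} is better. If $n\le m^{1/600}$ and $1/\eps\le m^{0.08}$, the first term dominates, and the saving is a factor of about $m/\eps^2$.

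A larger alphabet $\Sigma$ can be encoded in binary, which multiplies $n$ and $|\aut|$ by $O(\log|\Sigma|)$. Hence, for subpolynomial $n$ and $1/\eps$, the paths matching a regular path query can be approximately counted in time almost linear in the product automaton. Both theorems also extend to almost uniform sampling (Corollary~\ref{cor:sampling}).

\subsection{Overview of our FPRAS}

The schemes of~\cite{ACJR21,MCM24,MC25} unroll $\aut$ into $n+1$ layers and maintain sample words for each state of each layer. To avoid counting a word twice, they test which other states each sample reaches. There are at least $m$ samples per layer, and advancing one of them by a letter costs up to $|\Delta|$. This is the source of the $m^3$ term.

For a set $S$ of states in one layer, let $f(S)$ count the prefixes that reach $S$, and let $g(S)$ count the suffixes accepted from $S$. If we know $g$ within a factor $B$, then a population of about $nB/\eps^2$ prefixes, replicated in proportion to the approximate value of $g$, is enough to estimate $|\slice|$. The task is therefore to approximate $g$ coarsely. We do so with three ideas.

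\begin{description}
\item[Nested beams.]
To estimate $f(\{q\})$, the prefixes that reach $q$ should be sampled at a rate of about $1/f(\{q\})$. Sort the states reached by a prefix by increasing $f$. If $q$ comes after position $R$, the prefix also counts towards $R$ states with smaller values of $f$, so about $m/R$ samples are enough for all such pairs of a prefix and a state. This suggests using $m/R$ samples that follow about $R$ states each, for several values of $R$. The difficulty is that a run can move up and down the sorted list, and a truncated simulation, or \emph{beam}, cannot recover a state it has dropped. We therefore nest beams of $d$ widths. The states dropped by narrow beams are caught by a wider and more rarely sampled beam, which launches a new narrow beam from them. Every relevant prefix is counted at least once and at most $2n^{d-1}$ times.

\item[Errors that do not accumulate.]
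We sample the beams using an approximation of $g$ and obtain an approximation of $f$. The error of the input affects the number of samples needed, but not the expectation of the output. So the output is accurate within a factor $O(n^{d-1})$, however often the step is repeated. On the reversed automaton, the same step turns an approximation of $f$ into one of $g$.

\item[Monotone scaling.]
To start this loop, we let words begin and end at every state, with adjustable weights. Initially the weights make empty words dominant, so $f$ and $g$ are known. We then raise the weight of the true accepting states, one doubling at a time. The other weights are adjusted so that no state becomes negligible or dominant. After $O(n\log m)$ rounds, the words of $\slice$ carry a constant fraction of the total weight.
\end{description}

These ideas give Theorem~\ref{thm:sparse}. For Theorem~\ref{thm:dense} we observe that a beam of width $R$ needs only the first $O(R)$ entries of each sorted transition list. Four widths then suffice, and the widest beams are few enough to be advanced by rectangular matrix multiplication~\cite{Cop82}.

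Several ingredients have precedents. Sinclair and Jerrum~\cite{SJ89} showed that coarse counts suffice for accurate counting, and particle methods with an imperfect guide are analysed in~\cite{Gol26}. Learning a guide from earlier particle runs is the idea of~\cite{GJL17,HBDD20}. Recalibrating weights while an instance changes slowly is central to the FPRAS for the permanent~\cite{JSV04}, and our update is a monotone form of matrix scaling~\cite{Sin64}. The trade-off between $d$ levels and a factor $m^{1/d}$ is in the spirit of~\cite{TZ05}. We store approximations in sketches of the kind introduced in~\cite{FM85,Coh97}. Finally, like~\cite{MC25}, we extend dependent samples, and Lemma~\ref{lem:light} plays the role of the prefix replacement bound in that paper.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and introduces balanced weightings. Section~\ref{sec:fpras} gives the subroutines and the main algorithm with their guarantees. The proofs are in Section~\ref{sec:analysis}, and Section~\ref{sec:conclusion} lists open questions.

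\section{Preliminaries}\label{sec:prelim}

\paragraph{NFA and words.}
An NFA has initial states $I\subseteq Q$, accepting states $F\subseteq Q$ and transitions $\Delta\subseteq Q\times\{0,1\}\times Q$. Put $N=|\slice|$. We assume $m,n\ge2$, $0<\eps\le1$ and $0<\delta\le1/2$. We also assume $N\ge1$, which can be checked in time $O(n|\aut|)$.

The unrolled automaton has layers $0,\dots,n$, each a copy of $Q$, with a copy of $\Delta$ between consecutive layers. We place $I$ in layer $0$ and $F$ in layer $n$. From now on, a \emph{state} is a state of the unrolled automaton, and a \emph{set} is a subset of a specified layer. For a word $v$, let $\Post(X,v)$ be the set of states reached from $X$ by reading $v$. Let $\Pre(S,v)$ be the set of states from which $v$ leads to some state of $S$.

\paragraph{Volume.}
Let $D=\max(1,\lceil|\Delta|/m\rceil)$, so that $mD\le|\aut|$. Define $\vol(q)=1+\lfloor\deg(q)/D\rfloor$, where $\deg(q)$ is the in-degree plus the out-degree of the corresponding state of $\aut$. The volume of a set is the sum of the volumes of its states. Each layer has volume at most $3m$, and at most $D\cdot\vol(X)$ transitions enter or leave a set $X$. Let $V\le3m(n+1)$ be the total volume of all layers.

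\paragraph{Parameters.}
The algorithm depends on a depth $1\le d\le\max(4,\log_2m)$ and on integer capacities
\[
1=R_0\le R_1\le\dots\le R_d=3m .
\]
These affect only the running time, and we choose them in Section~\ref{sec:time}. Put
\[
J=2n^{d-1},\qquad C=96J,\qquad B=2C,\qquad \lambda=\big\lceil c_0\,(d\log n+\log(m/\eps))\big\rceil ,
\]
where $c_0$ is a sufficiently large absolute constant. Both $d$ and $\lambda$ are $\Ot(1)$.

\subsection{Balanced Weightings}

A \emph{weighting} consists of positive numbers $a(q)$ and $b(q)$ for each state $q$, and a positive number $z$. It defines two collections of weighted sets.
\begin{itemize}
\item The \emph{sources} are $(\{q\},a(q))$ for each state $q$, and the \emph{main source} $(I,1)$.
\item The \emph{sinks} are $(\{q\},b(q))$ for each state $q$, and the \emph{main sink} $(F,z)$.
\end{itemize}
A \emph{prefix} $x$ in layer $t$ consists of a source $(X,\alpha)$ in a layer $s\le t$ and a word $v$ of length $t-s$. We put $\wt(x)=\alpha$ and $\Reach(x)=\Post(X,v)$, and we write $xu$ for the prefix obtained by appending the word $u$ to $v$. For a set $S$ in layer $t$, define
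\begin{align*}
f(S)&=\sum_{s\le t}\ \sum_{\text{sources }(X,\alpha)\text{ in layer }s}\alpha\cdot\big|\{v\in\{0,1\}^{t-s}:\Post(X,v)\cap S\ne\varnothing\}\big|,\\
g(S)&=\sum_{s\ge t}\ \sum_{\text{sinks }(Y,\beta)\text{ in layer }s}\beta\cdot\big|\{v\in\{0,1\}^{s-t}:\Post(S,v)\cap Y\ne\varnothing\}\big|.
\end{align*}
Thus $f(S)$ is the total weight of the prefixes that reach $S$. We write $f(q)$ and $g(q)$ for the values on $\{q\}$. Both functions are monotone under inclusion. The empty word gives
\begin{equation}\label{eq:additive}
f(S)\ge\sum_{q\in S}a(q),\qquad g(S)\ge\sum_{q\in S}b(q).
\end{equation}
Splitting the words of length at least $j$ by their last or first $j$ letters gives
\begin{equation}\label{eq:split}
\sum_{|v|=j}f(\Pre(S,v))\le f(S),\qquad \sum_{|v|=j}g(\Post(S,v))\le g(S).
\end{equation}

A weighting is \emph{balanced} if $zN\le6V$ and every state $q$ satisfies
\begin{equation}\label{eq:balance}
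\frac{\vol(q)}{B}\le a(q)g(q)\le2\vol(q),\qquad \frac{\vol(q)}{B}\le b(q)f(q)\le2\vol(q).
\end{equation}
Consider all triples consisting of a source $(X,\alpha)$, a sink $(Y,\beta)$ and a word leading from $X$ to $Y$, and give each the weight $\alpha\beta$. Their total weight is $\sum_{(X,\alpha)}\alpha\,g(X)$. In a balanced weighting, the triples that avoid the main source weigh at most $2V$, and so do those that avoid the main sink. The others weigh $zN\le6V$. With~\eqref{eq:split}, this shows that for every layer $t$,
\begin{equation}\label{eq:mass}
\sum_{x\text{ in layer }t}\wt(x)\,g(\Reach(x))\ \le\ \sum_{(X,\alpha)}\alpha\,g(X)\ \le\ 10V .
\end{equation}
Reversing the automaton exchanges sources with sinks, $a$ with $b$, and $f$ with $g$. Inequalities \eqref{eq:additive}--\eqref{eq:mass} hold in both directions.

\paragraph{Guides and sketches.}
A \emph{guide} for $g$ is a function $\hat g$ with $g(S)\le\hat g(S)\le Bg(S)$ for all sets $S$. A \emph{$\beta$-sketch} for $g$ is a random data structure that returns a value $\hat g(S)$ in time $\Ot(1+|S|)$, such that for each fixed $S$,
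\[
\Pr\big[g(S)\le\hat g(S)\le\beta g(S)\big]\ge1-6e^{-\lambda}.
\]
The same terms apply to $f$.

We analyse our subroutines with guides, but we run them with sketches, and their queries are adaptive. The following notion bridges the two. A subroutine has \emph{query mass} at most $M$ if there is a function $\kappa$ on sets, with $\sum_S\kappa(S)\le M$, such that under every guide the expected number of queries to $S$ is at most $\kappa(S)$. The function $\kappa$ may depend on the weighting, but not on the guide.

\section{An Almost-Linear FPRAS}\label{sec:fpras}

We first describe a branching process that samples an implicit forest. Applied to the tree of all words, it estimates $zN$. Applied to a forest of beams, it turns a guide for $g$ into a sketch for $f$. The main algorithm combines these two uses.

\subsection{Guided Branching}

Consider a finite rooted forest whose nodes lie in layers $0,\dots,n$, each child lying one layer after its parent. Each node $\nu$ has a weight $\wt(\nu)>0$, which is constant on each tree, and a \emph{rate} $\rho(\nu)\ge0$. Children of a node of rate zero must have rate zero. For $y\ge0$, let $\rnd(y)$ be $\lfloor y\rfloor+1$ with probability $y-\lfloor y\rfloor$, and $\lfloor y\rfloor$ otherwise. All roundings are independent.

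\begin{algorithm}[ht]
\caption{\Branch}\label{alg:branch}
\lForEach{root $\nu$}{place $\rnd(\wt(\nu)\rho(\nu))$ particles at $\nu$}
\For{$t=0,\dots,n-1$}{
 \ForEach{particle in layer $t$, at a node $\nu$, and each child $\nu'$ of $\nu$}{
  place $\rnd(\rho(\nu')/\rho(\nu))$ particles at $\nu'$\;
 }
}
\end{algorithm}

By induction, the expected number of particles at $\nu$ is $\wt(\nu)\rho(\nu)$.

\begin{theorem}\label{thm:branch}
Let $h\ge0$ be a function on nodes, and let $H(\nu)$ be its sum over the subtree of $\nu$, including $\nu$. Let $\tau>0$ satisfy $H(\nu)\le\tau\rho(\nu)$ for all $\nu$. Let $Y$ be the sum, over all particles, of $h(\nu)/\rho(\nu)$, where $\nu$ is the node of the particle. Put $\mu=\sum_\nu\wt(\nu)h(\nu)$. Then for all $M\ge\mu$ and $0<\xi\le1$,
\[
\Pr\big[|Y-\mu|\ge\xi M\big]\le2\exp\Big(-\frac{\xi^2M}{16(n+1)\tau}\Big).
\]
\end{theorem}

The subroutine $\Estimate(\hat g,\xi)$ runs \Branch{} on the binary tree of words of length at most $n$, with weight $1$ and rates
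\[
\rho(v)=k_0\,\hat g(\Post(I,v))/V,\qquad k_0=\lceil96(n+1)\lambda/\xi^2\rceil .
\]
A particle at $v$ stores $\Post(I,v)$. The output is the sum of $z/\rho(v)$ over the particles at words $v\in\slice$.

\begin{theorem}\label{thm:estimate}
Let the weighting be balanced, let $\hat g$ be a guide for $g$, and let $0<\xi\le1$. Then $\Estimate(\hat g,\xi)$ is within $\xi V$ of $zN$ with probability at least $1-2e^{-\lambda}$. The expected number of particles in each layer is at most $10k_0B$, and the query mass is $O(nk_0B)$.
\end{theorem}

\subsection{Sketching with Nested Beams}

Order each layer by non-increasing $b(q)/\vol(q)$, breaking ties by a fixed rule, and call this order $\preceq$. By~\eqref{eq:balance}, it roughly sorts the states by increasing $f$.

\paragraph{Beams.}
A \emph{beam} $\pi$ has a \emph{level} $c\in\{0,\dots,d\}$, a \emph{birth layer} $s$, and a \emph{seed} $X$, which is a set in layer $s$. It reads a word, one letter per layer, and acts deterministically.
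\begin{itemize}
\item A beam of level $0$ reads one letter $\sigma$, \emph{drops} the set $\Post(X,\sigma)$ in layer $s+1$, and does nothing afterwards.
\item A beam of level $c\ge1$ has a \emph{kept set} $K_t(\pi)$ in each layer $t\ge s$, with $K_s(\pi)=X$. In each such layer it \emph{launches} a beam of level $c-1$ with birth layer $t$ and seed $K_t(\pi)$, which reads the rest of the word. For $t>s$, the \emph{offer} to $\pi$ is the union of the sets dropped in layer $t$ by the beams that $\pi$ launched earlier. The set $K_t(\pi)$ is the longest $\preceq$-initial segment of the offer that has volume at most $R_c$. The beam drops the rest of the offer.
\end{itemize}
A newborn beam launches another beam at once. So in each layer $t$, a beam $\pi$ of level $c$ starts a \emph{chain} of beams of levels $c-1,\dots,0$, all with seed $K_t(\pi)$. We identify a beam by its birth layer and those of the beams above it. This lets us follow the same beam along different continuations of a word.

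For $c\ge1$ and $t>s$, the \emph{family} of $\pi$ in layer $t$ consists of $\pi$ and the beams of positive level, born before $t$, that it has launched directly or indirectly. The family has at most $n^{c-j}$ members of level $j$, and hence at most $2n^{c-1}\le J$ members in all. Let $U_t(\pi)$ be the union of their kept sets, and put $U_s(\pi)=X$. The \emph{configuration} of $\pi$ is its family with these kept sets. It determines all later behaviour of $\pi$.

\paragraph{The forest of beams.}
Give each source $(X,\alpha)$ a \emph{top beam} of level $d$ with seed $X$. A \emph{node} is a pair $\nu=(x,\pi)$. Here $x$ is a prefix with a non-empty word, and $\pi$ belongs to the family of the top beam of the source of $x$, after that word has been read. The node has the layer and weight of $x$ and the level of $\pi$. If its layer is $t$, we write $K(\nu)=K_t(\pi)$ and $U(\nu)=U_t(\pi)$.

The roots are the nodes whose word has length one. Let $(x,\pi)$ have level $c$ and layer $t<n$. Its $2c$ children are the nodes $(x\sigma,\pi')$, where $\sigma\in\{0,1\}$, and $\pi'$ is either $\pi$ or a beam of positive level in the chain that $\pi$ starts in layer $t$. Every non-root node has exactly one parent. Indeed, a beam born in layer $t$, later than the top beam, lies in the chain of the nearest beam above it that was born before $t$. The configuration at a node determines those at its children.

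A node $\nu$ of level $c$ gets the rate
\begin{equation}\label{eq:rate}
\rho(\nu)=\frac{k\,\hat g(U(\nu))}{R_{c-1}},\qquad k=64n(n+1)B\lambda .
\end{equation}
Under a guide, the rate is zero exactly when $U(\nu)$ is empty, and the children then have rate zero too. The forest depends on the weighting, but not on $\hat g$.

\begin{algorithm}[ht]
\caption{$\Forward(\hat g)$}\label{alg:forward}
Run \Branch{} on the forest of beams with the rates~\eqref{eq:rate}, storing with each particle the configuration at its node\;
Create a \emph{record} $(X,\alpha)$ for each source $(X,\alpha)$, and a record $(K(\nu),1/\rho(\nu))$ for each particle at a node $\nu$\;
\For{$i=1,\dots,8\lambda+1$}{
 Give each record $(X,\alpha)$ the \emph{score} $\alpha2^\gamma$, where $\gamma$ is drawn independently with $\Pr[\gamma\ge j]=2^{-j}$ for integers $j\ge0$\;
 For each state $q$, store the largest score $\mathsf{top}_i(q)$ of a record whose set contains $q$\;
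}
\Return the structure whose answer $\hat f(S)$ is $8\cdot\mathrm{median}_i\max_{q\in S}\mathsf{top}_i(q)$, rounded up to a power of two, with $\hat f(\varnothing)=0$\;
\end{algorithm}

Let $\Backward(\hat f)$ denote Algorithm~\ref{alg:forward} on the reversed automaton.

\begin{theorem}\label{thm:forward}
Let the weighting be balanced and let $\hat g$ be a guide for $g$. Then $\Forward(\hat g)$ is a $C$-sketch for $f$. The expected number of particles of level $c$ in each layer is at most
\[
10kBV\,n^{d-c}/R_{c-1},
\]
and the query mass is $O(dnkBVJ)$. The same holds for $\Backward(\hat f)$, with $f$ and $g$ exchanged.
\end{theorem}

\subsection{Main Algorithm}

Algorithm~\ref{alg:main} maintains a balanced weighting together with sketches for $f$ and $g$. Source weights only decrease, and sink weights only increase. Each round builds two independent sketches in each direction. One pair decides the new weights, and the other serves as the guides of the next round.

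\begin{algorithm}[ht]
\caption{Estimating $|\slice|$}\label{alg:main}
$\zeta\gets$ the least power of two that is at least $16m$;\quad $z\gets\zeta^{-n-2}$\;
\lForEach{layer $t$ and state $q$ in it}{$a(q)\gets\zeta^{t+1}$;\quad $b(q)\gets\vol(q)\,\zeta^{-t-1}$}
Define $\hat f(S)$ and $\hat g(S)$ as $2\sum_{q\in S}a(q)$ and $2\sum_{q\in S}b(q)$, rounding non-zero values up to powers of two\;
\While{$\Estimate(\hat g,1)<2V$}{
 $f_1,f_2\gets$ two independent runs of $\Forward(\hat g)$\;
 $g_1,g_2\gets$ two independent runs of $\Backward(\hat f)$\;
 \ForEach{state $q$}{
  \lIf{$a(q)\,g_1(q)>\vol(q)$}{$a(q)\gets a(q)/2$}
  \lIf{$b(q)\,f_1(q)\le\vol(q)$}{$b(q)\gets2b(q)$}
 }
 $z\gets2z$;\quad $\hat f\gets f_2$;\quad $\hat g\gets2g_2$\;
}
\Return $\Estimate(\hat g,\eps/2)/z$\;
\end{algorithm}

For the analysis, define the \emph{ideal run}. It uses the same random choices, but replaces each of the following values by the nearest point of the stated interval:
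\begin{itemize}
\item an answer of $\hat f$ or $\hat g$ on $S$, with the interval $[f(S),Bf(S)]$ or $[g(S),Bg(S)]$;
\item an answer of $f_1$ or $g_1$ on $q$, with the interval $[f(q),Cf(q)]$ or $[g(q),Cg(q)]$;
\item an output of $\Estimate(\hat g,\xi)$, with the interval $[zN-\xi V,\,zN+\xi V]$.
\end{itemize}
Here $f$, $g$ and $z$ refer to the weighting at the start of the current round. If no value is altered, the real and ideal runs coincide.

\begin{theorem}\label{thm:main}
The ideal run of Algorithm~\ref{alg:main} has $O(n\log m)$ rounds. It calls its subroutines only on balanced weightings, and it returns a number in $[N/(1+\eps),(1+\eps)N]$. With probability at least $9/10$, it alters no value.
\end{theorem}

\section{Technical Analysis}\label{sec:analysis}

\subsection{Correctness of Algorithm~\ref{alg:branch}}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
For $r>0$ and $y\ge0$ we have
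\begin{equation}\label{eq:pgf}
\E\,r^{\rnd(y)}=r^{\lfloor y\rfloor}\big(1+(y-\lfloor y\rfloor)(r-1)\big)\le e^{y(r-1)} .
\end{equation}
Fix a real $\theta$ with $|\theta|\le1/(4(n+1)\tau)$, and put $\theta_j=\theta+4j\theta^2\tau$. For $0\le j\le n+1$ we have $\theta\le\theta_j$ and $|\theta_j|\le2|\theta|$.

For a node $\nu$ of positive rate, put $u(\nu)=H(\nu)/\rho(\nu)\le\tau$. Let $Y_\nu$ be the contribution to $Y$ of one particle at $\nu$ together with all its descendants. We claim that if the subtree of $\nu$ has height at most $j\le n$, then
\[
\E\,e^{\theta Y_\nu}\le e^{\theta_ju(\nu)}\le1+\theta_{j+1}u(\nu).
\]
The second inequality holds because $e^y\le1+y+y^2$ for $|y|\le1$, and $\theta_j^2u(\nu)^2\le4\theta^2\tau u(\nu)$. We prove the first by induction on $j$. Children of rate zero have $H=0$ and receive no particles. Summing over the other children and using independence and~\eqref{eq:pgf}, we get
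\[
\log\E\,e^{\theta Y_\nu}\le\frac{\theta h(\nu)}{\rho(\nu)}+\sum_{\nu'}\frac{\rho(\nu')}{\rho(\nu)}\,\theta_ju(\nu')\le\theta_ju(\nu).
\]
This proves the claim. Applying~\eqref{eq:pgf} at the roots gives $\log\E\,e^{\theta Y}\le\theta_{n+1}\mu$, and hence
\[
\E\,e^{\theta(Y-\mu)}\le\exp\big(4(n+1)\theta^2\tau M\big).
\]
Markov's inequality with $\theta=\pm\xi/(8(n+1)\tau)$ gives the two tail bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Let $h$ equal $z$ on $\slice$ and zero elsewhere, so that $\mu=zN\le6V$. Then $H(v)$ is the contribution of the main sink to $g(\Post(I,v))$. Thus $H(v)\le\tau\rho(v)$ with $\tau=V/k_0$. Apply Theorem~\ref{thm:branch} with $M=6V$ and with $\xi/6$ in place of $\xi$. The failure probability is at most $2\exp(-\xi^2k_0/(96(n+1)))\le2e^{-\lambda}$.

The expected number of particles at $v$ is at most $k_0B\,g(\Post(I,v))/V$. By~\eqref{eq:mass}, these bounds sum to at most $10k_0B$ in each layer, and they do not depend on the guide. There is one query for the root and at most two per particle, which gives the query mass.
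\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:forward}}

In this subsection the weighting is balanced and $\hat g$ is a guide. The first lemma says that a top beam loses no state. It also says that a state is kept by a wide beam only if its value of $f$ is large enough for the low rate of that beam.

\begin{lemma}\label{lem:beam}
Let $\pi$ be a beam of level $c\ge1$ born in layer $s$.
\begin{enumerate}
\item[(a)] If $t\ge s$ and the next letter is $\sigma$, then $U_{t+1}(\pi)\subseteq\Post(U_t(\pi),\sigma)$, with equality if $c=d$.
\item[(b)] If $t>s$ and $p\in K_t(\pi)$, then $B\,f(p)\,g(U_t(\pi))\ge R_{c-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The seeds of the level-$0$ beams born in layer $t$ below $\pi$ have union $U_t(\pi)$. Together these beams drop $\Post(U_t(\pi),\sigma)$. Each dropped state is offered to the beams above in turn, until it is kept or is dropped by $\pi$. No other state is offered to $\pi$ or to a beam below it. A beam of level $d$ drops nothing, since a whole layer has volume at most $R_d$.

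(b) We find a set $W\subseteq U_t(\pi)$ with $\vol(W)\ge R_{c-1}$ and $q\preceq p$ for all $q\in W$. If $c=1$, take $W=\{p\}$. Otherwise $p$ was dropped by a beam $\pi'$ of level $c-1\ge1$ that $\pi$ launched. Let $W$ consist of the states $q\preceq p$ in the offer to $\pi'$. Since $\pi'$ dropped $p$, we have $\vol(W)>R_{c-1}$. A state of $W$ is either kept by $\pi'$ or offered to $\pi$. In the second case it is kept by $\pi$, because $K_t(\pi)$ is an initial segment that contains $p$. So $W\subseteq U_t(\pi)$.

By~\eqref{eq:additive}, the definition of $\preceq$, and~\eqref{eq:balance},
\[
g(U_t(\pi))\ge\sum_{q\in W}b(q)\ge\vol(W)\,\frac{b(p)}{\vol(p)}\ge\frac{R_{c-1}}{B f(p)}.\qedhere
\]
\end{proof}

Fix a non-empty set $S$ in layer $t$. A node $\nu$ in layer $t$ is a \emph{hit} if $K(\nu)\cap S\ne\varnothing$. The next lemma shows that no single particle is responsible for much of $f(S)$.

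\begin{lemma}\label{lem:light}
Let $\nu=(x,\pi)$ be a node in layer $s\le t$. The number of words $u$ for which the subtree of $\nu$ contains a hit of the form $(xu,\pi')$ is at most $\tau\rho(\nu)$, where $\tau=nBf(S)/k$.
\end{lemma}

\begin{proof}
Let $c$ be the level of $\pi$. Consider the path in the forest from $\nu$ to such a hit. Let $r\in[s,t]$ be the last layer in which the beam on this path is still $\pi$, and write $u=vv'$ with $|v|=r-s$. Either $r=t$ and $\pi'=\pi$, or $\pi'$ is in the family of a beam born in layer $r$ with seed $K(xv,\pi)$. In both cases, Lemma~\ref{lem:beam}(a) gives
\[
K(xu,\pi')\subseteq\Post(K(xv,\pi),v').
\]
Hence $K(xv,\pi)$ contains a state $p\in\Pre(S,v')$. Part (a) also gives $U(xv,\pi)\subseteq\Post(U(\nu),v)$. Since $\pi$ was born before layer $s$, part (b) applies to $p$, and monotonicity yields
\[
1\le\frac{B}{R_{c-1}}\;g(\Post(U(\nu),v))\;f(\Pre(S,v')).
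\]
So the number of words $u$ is at most the sum of the right-hand side over all $r$, $v$ and $v'$. There are at most $n$ values of $r$, because $s\ge1$. For each of them, the sums over $v$ and $v'$ factor, and~\eqref{eq:split} bounds both. The total is at most
\[
\frac{nB\,g(U(\nu))\,f(S)}{R_{c-1}}\le\tau\rho(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
The answer on the empty set is exact. Fix a non-empty $S$ in layer $t$, and let $Y$ be the total weight of the records whose sets meet $S$.

\medskip\noindent\textbf{Part 1: $f(S)/2\le Y\le3Jf(S)/2$, except with probability $4e^{-\lambda}$.}
Write $f(S)=\mu_0+\mu_1$, where $\mu_0$ is the weight of the prefixes with an empty word that reach $S$. The source records contribute exactly $\mu_0$ to $Y$. Let $x$ be a prefix in layer $t$ with a non-empty word. By Lemma~\ref{lem:beam}(a) for the top beam, $\Reach(x)$ is the union of the sets $K(x,\pi)$. So if $x$ reaches $S$, then between $1$ and $J$ of the nodes $(x,\pi)$ are hits. Otherwise none is.

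For the lower bound, choose one hit for each such prefix that reaches $S$, and let $h$ be the indicator of the chosen hits. Then $\mu=\mu_1\le f(S)$, and $H\le\tau\rho$ by Lemma~\ref{lem:light}. Apply Theorem~\ref{thm:branch} with $M=f(S)$ and $\xi=1/2$. The exponent is $-k/(64n(n+1)B)=-\lambda$. So except with probability $2e^{-\lambda}$,
\[
Y\ge\mu_0+\mu_1-f(S)/2=f(S)/2 .
\]
For the upper bound, let $h$ be the indicator of all hits. Then $\mu\le J\mu_1$ and $H\le J\tau\rho$. Taking $M=Jf(S)$ and $\xi=1/2$ gives the same exponent. So except with probability $2e^{-\lambda}$,
\[
Y\le\mu_0+J\mu_1+Jf(S)/2\le3Jf(S)/2 .
\]

\noindent\textbf{Part 2: the median lies in $[Y/4,4Y]$, except with probability $2e^{-\lambda}$.}
Condition on the records. For each $i$, the value $T_i=\max_{q\in S}\mathsf{top}_i(q)$ is the largest score of a record that meets $S$. A record of weight $\alpha$ has score at least $y$ with probability at most $\alpha/y$. This probability is $1$ if $y\le\alpha$, and at least $\alpha/(2y)$ otherwise. Hence $\Pr[T_i>4Y]\le1/4$ by a union bound, and $\Pr[T_i<Y/4]\le e^{-2}<1/4$ by independence. By Hoeffding's inequality, the median of the $8\lambda+1$ values errs on each side with probability at most $e^{-\lambda}$.

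Outside the failure events of the two parts, eight times the median lies in $[f(S),48Jf(S)]$. Rounding loses at most another factor of two, and a query takes time $\Ot(1+|S|)$. So the output is a $C$-sketch.

\medskip\noindent\textbf{Part 3: particles and queries.}
The expected number of particles at a node $(x,\pi)$ of level $c$ is at most
\[
\wt(x)\,kB\,g(\Reach(x))/R_{c-1}.
\]
Each prefix has at most $n^{d-c}$ nodes of level $c$, so~\eqref{eq:mass} gives the stated bound per layer. Neither the forest nor the displayed bounds depend on the guide. There are at most $2d$ queries per source and $2d$ per particle, and there are at most $V+1$ sources. This gives the query mass.

We used only \eqref{eq:additive}--\eqref{eq:mass} about the weighting, so the proof also applies to \Backward.
\end{proof}

\subsection{Correctness of Algorithm~\ref{alg:main}}

\begin{lemma}\label{lem:init}
The initial weighting is balanced, and the initial $\hat f$ and $\hat g$ are guides.
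\end{lemma}

\begin{proof}
Let $S$ be a non-empty set in layer $t$. Since $\zeta\ge16m$, we have $\sum_{j\ge1}m(2/\zeta)^j\le1/7$. So the singleton sources in earlier layers contribute at most $\zeta^{t+1}/7$ to $f(S)$. The main source contributes at most $2^t\le\zeta^{t+1}/16$. Likewise, the singleton sinks in later layers contribute at most $3\zeta^{-t-1}/7$ to $g(S)$. The main sink contributes at most $2^{n-t}\zeta^{-n-2}\le\zeta^{-t-1}/16$. Therefore
\[
\sum_{q\in S}a(q)\le f(S)\le2\sum_{q\in S}a(q),\qquad \sum_{q\in S}b(q)\le g(S)\le2\sum_{q\in S}b(q).
\]
As $a(q)b(q)=\vol(q)$, this implies~\eqref{eq:balance}. Also $zN\le1$. Finally, $f\le\hat f\le4f$ and $g\le\hat g\le4g$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that the ideal run executes the loop body on a balanced weighting. Then the new weighting is balanced, and its functions $f'$ and $g'$ satisfy $f/2\le f'\le f$ and $g\le g'\le2g$.
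\end{lemma}

\begin{proof}
The function $f$ is a non-negative linear combination of the source weights, and each of these is halved or unchanged. Similarly, $g$ is such a combination of the sink weights, and each of these is doubled or unchanged. This gives the bounds on $f'$ and $g'$. The loop test implies $zN<3V$, so $zN<6V$ after the update.

It remains to check~\eqref{eq:balance}. There are two cases for each product.
\begin{itemize}
\item If $a(q)$ is halved, then $a(q)g(q)>\vol(q)/C$ beforehand. The product is multiplied by a factor in $[1/2,1]$.
\item If $a(q)$ is unchanged, then $a(q)g(q)\le\vol(q)$ beforehand. The product is multiplied by a factor in $[1,2]$.
\item If $b(q)$ is unchanged, then $b(q)f(q)>\vol(q)/C$ beforehand. The product is multiplied by a factor in $[1/2,1]$.
\item If $b(q)$ is doubled, then $b(q)f(q)\le\vol(q)$ beforehand. The product is multiplied by a factor in $[1,2]$.
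\end{itemize}
Since $B=2C$, the product stays in $[\vol(q)/B,\,2\vol(q)]$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:init} and~\ref{lem:step}, the weighting is balanced at the start of every round. In particular $z\le zN\le6V$. Since $z$ starts at $\zeta^{-n-2}$ and doubles in each round, there are $O(n\log m)$ rounds. When the loop ends, its test implies $zN\ge V$. The final estimate is then within $\eps V/2\le\eps zN/2$ of $zN$. Hence the output lies in $(1\pm\eps/2)N$, which is inside the required interval.

We now bound the expected number of altered values. In the ideal run every subroutine is given a guide, so Theorems~\ref{thm:estimate} and~\ref{thm:forward} apply to each call, conditionally on the past. Each output of \Estimate{} is altered with probability at most $2e^{-\lambda}$. Each value $f_1(q)$ or $g_1(q)$ is altered with probability at most $6e^{-\lambda}$.

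The answers of $\hat f$ and $\hat g$ are never altered in the first round. For a later round, condition on all random choices of earlier rounds, except those of the two calls that produced the latest $f_2$ and $g_2$. This fixes the current weighting, because the update used only $f_1$ and $g_1$. Under this conditioning, $f_2$ and $g_2$ are $C$-sketches for the previous weighting. By Lemma~\ref{lem:step}, $\hat f=f_2$ and $\hat g=2g_2$ are $B$-sketches for the current one.

Consider a call in this round, and let $\kappa$ be the function that bounds its queries. This function is fixed by the conditioning. Whatever the sketches are, their altered versions are guides, so the call queries $S$ at most $\kappa(S)$ times in expectation. The sketch it uses is out of range on $S$ with probability at most $6e^{-\lambda}$. Hence the expected number of altered answers in this call is at most $6e^{-\lambda}\sum_S\kappa(S)$.

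Summing over all rounds, the expected number of altered values is at most $e^{-\lambda}$ times a fixed polynomial in $n^d$, $m$, $1/\eps$ and $\lambda$. This is at most $1/10$ if $c_0$ is large enough.
\end{proof}

\subsection{Running Time}\label{sec:time}

It suffices to bound the expected time $T$ of the ideal run, where alterations are free. Stop the real run after time $10T$, and return zero if it has not finished. By Theorem~\ref{thm:main} and Markov's inequality, the result is correct with probability at least $4/5$. The median of $O(\log(1/\delta))$ independent runs is then correct with probability at least $1-\delta$.

In the real run, all non-zero sketch answers are powers of two. Every weight and rate is therefore a ratio of two $\Ot(1)$-bit integers times a power of two, which we store by its exponent. Up to a common factor, the sum in \Estimate{} is a sum of powers of two. So exact arithmetic and exact random rounding cost only polylogarithmic factors.

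Call each kept set in the configuration of a particle an \emph{item}, and give it the level of the particle. A particle of level $c$ has at most $2n^{c-1}$ items, each of volume at most $R_c$. We have $B=O(n^{d-1})$, $k=\Ot(n^{d+1})$ and $V=O(nm)$. By Theorem~\ref{thm:forward}, the expected number of items of level $c$ in one layer of one call is
\begin{equation}\label{eq:items}
\Ot\big(n^{3d}\,m/R_{c-1}\big).
\end{equation}
All calls together process $\Ot(n^2)$ layers.

To advance a particle, we compute $\Post(K,\sigma)$ for each of its items $K$ and both letters $\sigma$. We then pass these states up through at most $d$ levels, form the configurations of the at most $2d$ children, and query the sketch. Given the sets $\Post(K,\sigma)$, this takes time $\Ot(\sum_{K,\sigma}(1+|\Post(K,\sigma)|))$. The new particles at a child share one copy of its configuration. Scoring the record of a particle at $\nu$ takes time $\Ot(1+|K(\nu)|)$. Sorting the layers and handling the sources and roots takes time $\Ot(n|\aut|)$ per call, and $\Ot(n^2|\aut|)$ overall.

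\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take $R_c=\lceil(3m)^{c/d}\rceil$, so that $R_c/R_{c-1}=O(m^{1/d})$. An item of level $c$ costs $\Ot(DR_c)$. By~\eqref{eq:items} and $mD\le|\aut|$, all calls to \Forward{} and \Backward{} take expected time $\Ot(n^{3d+2}m^{1/d}|\aut|)$.

By Theorem~\ref{thm:estimate}, $\Estimate(\hat g,\xi)$ has $\Ot(n^d/\xi^2)$ particles per layer in expectation, and each costs $\Ot(|\aut|)$. So the loop tests cost $\Ot(n^{d+2}|\aut|)$ in total, and the last call costs $\Ot(n^{d+1}|\aut|/\eps^2)$.

For the particular $d$ in the statement, both $m^{1/d}$ and $n^{3(d-1)}$ are at most $2^{\sqrt{3\log_2m\log_2n}}$, and $2\sqrt3<4$.
\end{proof}

Theorem~\ref{thm:dense} needs two faster ways of advancing particles, one for narrow beams and one for wide beams. At the start of each call, sort every transition list $\Post(\{p\},\sigma)$ by $\preceq$. This takes time $\Ot(n^2m^2)$ overall.

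\begin{lemma}\label{lem:short}
Given the sorted lists, a particle of level $c$ can be advanced in time $\Ot(R_c^2)$ per item.
\end{lemma}

\begin{proof}
Read only the first $cR_c+1$ entries of each list. An item has at most $R_c$ states, so this takes the stated time. We show that the resulting kept sets are correct.

Consider a list, used by some level-$0$ beam, that was actually cut. Within the particle there are $c$ beams above this beam, and together they keep at most $cR_c$ states. So in the truncated computation, some entry $q$ that was read is dropped by all $c$ of them. The unread entries of the list come after $q$.

Adding to an offer states that come after a dropped state does not change the kept set, and the added states are dropped as well. By induction on the level, restoring all unread entries therefore changes no kept set.
\end{proof}

We use Coppersmith's algorithm~\cite{Cop82}, in the form given by Williams~\cite[Lemma 2.3]{Wil14}. For all sufficiently large $m$ and all $\alpha\le0.172$, it multiplies an $m\times m^\alpha$ matrix by an $m^\alpha\times m$ matrix with $m^2\log^{O(1)}m$ arithmetic operations. It is a bilinear algorithm, and it works over finite fields of size polynomial in $m$.

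\begin{lemma}\label{lem:batch}
Given $P$ sets $X_1,\dots,X_P$ in one layer, all the sets $\Post(X_i,\sigma)$ can be computed in time $\Ot(m^2+Pm^{1.83})$.
\end{lemma}

\begin{proof}
It suffices to treat a batch of at most $m^{0.17}$ sets in time $\Ot(m^2)$. Let $\mathbf X$ have their indicator vectors as rows, and let $\mathbf T$ be the transition matrix of $\sigma$. We need the non-zero entries of $\mathbf{XT}$. All entries lie in $[0,m]$, so we may work modulo a prime in $(m,2m]$.

For fixed $\mathbf X$, Coppersmith's algorithm is a linear circuit of size $\Ot(m^2)$ for the map $\mathbf W\mapsto\mathbf X^{\top}\mathbf W$. The transpose of this linear map is $\mathbf T\mapsto\mathbf{XT}$. Reversing all wires of a linear circuit gives a circuit of the same size, up to a constant factor, for the transposed map~\cite[Chapter 13]{BCS97}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
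Take $d=4$ and
\[
R_1=\lceil m^{0.49}\rceil,\qquad R_2=\lceil m^{0.735}\rceil,\qquad R_3=\lceil m^{0.8575}\rceil,\qquad R_4=3m .
\]
For $c\le3$ we have $R_c^2/R_{c-1}=O(m^{0.98})$. By~\eqref{eq:items} and Lemma~\ref{lem:short}, the particles of these levels cost $\Ot(n^{14}m^{1.98})$ in total.

By~\eqref{eq:items}, a layer has $\Ot(n^{12}m^{0.1425})$ items of level $4$ in expectation. We advance them together using Lemma~\ref{lem:batch}, and the remaining work is $\Ot(m)$ per item. Over $\Ot(n^2)$ layers, this costs $\Ot(n^2m^2+n^{14}m^{1.9725})$.

We also use Lemma~\ref{lem:batch} for the $\Ot(n^4/\xi^2)$ particles per layer of $\Estimate(\hat g,\xi)$. The loop tests cost $\Ot(n^2m^2+n^6m^{1.83})$, and the last call costs $\Ot(nm^2+n^5m^{1.83}/\eps^2)$. Adding these bounds proves the theorem.
\end{proof}

\subsection{Sampling}

\begin{corollary}\label{cor:sampling}
One can sample a word from a distribution within total variation distance $\delta$ of the uniform distribution on $\slice$ in time $\Ot(n^{15}m^2\log^2(1/\delta))$. For $d$ as in Theorem~\ref{thm:sparse}, one can also do so in time $\Ot(n^{3d+3}m^{1/d}|\aut|\log^2(1/\delta))$.
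\end{corollary}

\begin{proof}
We use the reduction of Jerrum, Valiant and Vazirani~\cite{JVV86}. Counting the accepted extensions of a word $v$ is an instance of \#NFA with initial set $\Post(I,v)$. Build a word letter by letter, choosing each letter in proportion to estimates of these counts with tolerance $1/n$. Suppose that all estimates are accurate. Then the product $p(w)$ of the probabilities used along the resulting word $w$ is within a factor $(1+1/n)^{2n}\le e^2$ of $1/N$.

Let $\hat N$ be within a factor two of $N$. Output $w$ with probability $1/(16\hat Np(w))\le1$, and otherwise try again. In one trial, each accepted word is output with the same probability $1/(16\hat N)\ge1/(32N)$. So $O(\log(1/\delta))$ trials suffice, except with probability $\delta/2$. They use $O(n\log(1/\delta))$ estimates, and we choose their failure probabilities to sum to $\delta/2$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

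We have determined the exponent of the automaton in the complexity of approximating \#NFA. It is $2$ in terms of the number of states, and $1$, in the limit, in terms of the size.

The dependence on the word length remains open. Our powers of $n$ are large, and we do not claim that the algorithm is practical as it stands. For sparse automata, the overhead $2^{O(\sqrt{\log m\log n})}$ arises because a prefix may be counted by about $n^{d-1}$ beams. Can one achieve time $\Ot(|\aut|\cdot\mathrm{poly}(n/\eps))$ with a fixed polynomial? It would also be interesting to know whether nested beams extend to tree automata and context-free grammars.

\end{document}
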